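\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,natbib}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hal}{\widehat{\alpha}_n}
\newcommand{\tal}{\widetilde{\alpha}_n}
\newcommand{\hU}{\widehat{U}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Pseudo-likelihood from residuals with arbitrary margins]{Maximum pseudo-likelihood estimation from residuals in copula models with arbitrary continuous margins}
\author{Claude}
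\date{Autonomous unpublished manuscript}

\begin{abstract}
A parametric copula is often fitted to the ranks of regression residuals. The maximum pseudo-likelihood estimator is then known to be asymptotically equivalent to the estimator computed from the unobserved errors, provided that the errors have suitably regular densities. We show that this proviso can be dropped. If the regressions are fitted by a certain minimum distance method, the equivalence holds uniformly over all continuous error distributions and all covariate distributions. For an arbitrary $\sqrt n$-consistent fit we give a condition on the margins that is sufficient for the standard copula families. It is also necessary for the bivariate Gaussian and Frank copulas (apart from independence) and for Clayton copulas with parameter at least $1/2$. In particular, after a least squares fit, exponential and uniform errors preserve the equivalence for the Gaussian copula and destroy it for these Clayton copulas.
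\end{abstract}

\maketitle

\section{Introduction}

Let $Y=(Y_1,\dots,Y_d)$ be a response and $X$ a covariate. A common way of separating the effect of $X$ from the dependence among the components of $Y$ is the model
\begin{equation}\label{eq:model}
 T_j(Y_j)=m_j(X;\theta_j)+s_j(X;\theta_j)\,\eps_j,\qquad j=1,\dots,d,
\end{equation}
where $\eps=(\eps_1,\dots,\eps_d)$ is independent of $X$ and has a copula $C(\cdot;\alpha)$ from a parametric family. One first estimates the $\theta_j$ and then applies the maximum pseudo-likelihood method \citep{GGR,Tsu} to the residuals. Call the result $\hal$, and let $\tal$ be what the method would give if the errors were observed. The usual inference for $\alpha$ rests on the equivalence
\begin{equation}\label{eq:equiv}
 \sqrt n\,(\hal-\tal)=o_P(1).
\end{equation}

Statements of this type go back to \citet{CF} and \citet{Chan}. For the empirical copula they were obtained by \citet{GOV}, \citet{CGO} and \citet{NO}, among others. Those results do not yield \eqref{eq:equiv}, because most score functions are unbounded. The work closest to ours is \citet{OHN}. Their Theorem~1 gives \eqref{eq:equiv} if the error densities are continuous, are monotone in the tails, satisfy a doubling condition and vanish at a polynomial rate at the borders of the support. It also needs more than three moments of the derivatives of the regression model. Their simulations suggest that \eqref{eq:equiv} fails for the Clayton copula with exponential errors, and they ask whether the Gaussian copula needs less. \citet{ZGV20} treat the Gaussian copula after linear regression, and \citet{ZGV22} treat parametric copulas after non- and semiparametric regression. As far as we know, all available results on \eqref{eq:equiv} require regular error densities, and no necessary condition has been proved.

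We first show that \textbf{no assumption on the margins beyond continuity is needed} if the first step is chosen well. The $\theta_j$ are estimated by making the residuals as nearly independent of the covariate as possible. Then \eqref{eq:equiv} holds without densities, without moments and without smoothness of $m_j$ and $s_j$ (Theorem~\ref{thm:univ}). The principle of minimum distance from independence is due to \citet{Man}, see also \citet{BW}, and the sets over which we measure the distance are of the kind introduced by \citet{Yat}. What is added here is the particular distance and its consequence for copula estimation.

We then ask what is needed when the first step is only known to be $\sqrt n$-consistent. Theorem~\ref{thm:first} contains Theorem~1 of \citet{OHN} and removes several of its assumptions. Theorem~\ref{thm:suff} gives a condition that does not involve densities, and Theorem~\ref{thm:nec} shows that it is \textbf{necessary and sufficient} for three standard families. This answers the question about the Gaussian copula and proves the failure observed for the Clayton copula.

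Section~\ref{sec:main} contains the assumptions and the theorems. Section~\ref{sec:ex} applies them to particular margins, and Section~\ref{sec:concl} lists what remains open. The proofs are in the Appendices.

\section{Main results}\label{sec:main}

In \eqref{eq:model} the functions $T_j$ (increasing), $m_j$ and $s_j>0$ are known and Borel measurable, and $\theta_j$ belongs to a Borel set $\mathcal T_j\subset\RR^{p_j}$. The error $\eps_j$ has a continuous distribution function $F_j$. We put $U_j=F_j(\eps_j)$ and $U=(U_1,\dots,U_d)$. The data are $n$ independent copies of $(Y,X)$, and the index $i$ refers to the $i$th copy. For $t=(t_1,\dots,t_d)$ let
\[
 e_j(t)=e_j(t_j)=\frac{T_j(Y_j)-m_j(X;t_j)}{s_j(X;t_j)}.
\]
Given an estimator $\hth$, the pseudo-observations $\hU_i$ have the components
\[
 \hU_{ji}=\frac1{n+1}\sum_{k=1}^n\ind\{e_{jk}(\hth)\le e_{ji}(\hth)\}.
\]
Let $c(u;a)$ be the copula density and $\psi(u;a)=\partial\log c(u;a)/\partial a$, and write $\psi(u)=\psi(u;\alpha)$. The estimator $\hal$ is a root of
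\begin{equation}\label{eq:ee}
 S_n(a):=\frac1n\sum_{i=1}^n\psi(\hU_i;a)=0,
\end{equation}
and $\tal$ is the root obtained with $\theta$ in place of $\hth$. In each theorem below, with probability tending to one, either equation has exactly one root in a fixed small ball around $\alpha$. These roots are consistent, and \eqref{eq:equiv} refers to them. Throughout,
\[
 w(u)=\min\{u,1-u\},\qquad W(u_1,\dots,u_d)=\min_j w(u_j).
\]

\subsection{Regularity assumptions on the marginal distributions}

Nothing in this subsection is needed for Theorem~\ref{thm:univ}. Put $\kappa_j(y)=y$ if $s_j\equiv1$, and $\kappa_j(y)=\sign(y)\log(1+|y|)$ otherwise. Let $G_j$ be the distribution function of $\xi_j=\kappa_j(\eps_j)$. If $F_j$ has a density $f_j$, put $f_j^*=f_j/\kappa_j'$. Thus $f_j^*(y)$ is $f_j(y)$ in a location model and $(1+|y|)f_j(y)$ in a location-scale model.

\medskip
\noindent\textbf{Assumption} $(\mathbf F_\beta)$: Each $F_j$ has a density, and $f_j^*\le K\,w(F_j)^\beta$ almost everywhere for some $K<\infty$.

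\begin{definition*}
A \emph{scale} is a function $\Lambda:(0,1)\to\RR$ with a continuous derivative $\lambda>0$ such that $u\lambda(u)$ is non-decreasing and $(1-u)\lambda(u)$ is non-increasing. For an interval $J\subset[0,1]$ with length $\ell$ and midpoint $\bar u$ put $\nu(J)=\ell^3\lambda(\bar u)^2$, with $\nu(J)=0$ if $\ell=0$. For $h>0$ put
\[
 D_j(h)=\sum_{k\in\mathbb Z}\nu\big([G_j(kh),\,G_j(kh+h)]\big).
\]
\end{definition*}

The monotonicity requirement is bi-log-concavity of $\Lambda^{-1}$ in the sense of \citet{DKW}. We use four scales: $u$, $\log u$, the normal quantile function $\Phi^{-1}(u)$ and the logit $\log\{u/(1-u)\}$. One may think of $D_j(h)$ as the mean squared error in $\Lambda(U_j)$ caused by rounding $\xi_j$ to precision $h$.

\medskip
\noindent\textbf{Assumption} $(\mathbf F_\Lambda)$: $D_j(h)=o(h)$ as $h\to0$, for each $j$.

\subsection{Regularity assumptions on $m_j$ and $s_j$}

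Put $q_j(x;t,y)=m_j(x;t)+y\,s_j(x;t)$, and let $\mathcal A_j$ be the class of the sets
\[
 \{x:\ q_j(x;t,y)\le q_j(x;t',y')\},\qquad t,t'\in\mathcal T_j,\ y,y'\in\RR .
\]

\noindent\textbf{Assumption} $(\mathbf{VC})$: For each $j$, both $\mathcal A_j$ and the class of the sets
\[
 \Big\{(x,z,x',z'):\ \tfrac{z'-m_j(x';t)}{s_j(x';t)}\le\tfrac{z-m_j(x;t)}{s_j(x;t)}\Big\},\qquad t\in\mathcal T_j,
\]
are Vapnik--Chervonenkis (VC) classes.

\medskip
This assumption does not involve any distribution. In linear regression the sets are half-spaces. More generally, it holds whenever $m_j$ and $s_j$ are built from $t$ and finitely many measurable functions of $x$ by arithmetic operations, $\exp$ and $\log$. Indeed, the real exponential field is o-minimal \citep{Wil}, and definable families in an o-minimal structure are VC classes \citep{Las}.

\medskip
\noindent\textbf{Assumption} $(\mathbf{ms})$: For each $j$ the functions $m_j(x;t)$ and $s_j(x;t)$ are differentiable in $t$ on a ball around $\theta_j$. On this ball the gradients satisfy $\|m_j'\|/s_j\le M_j(x)$ and $\|s_j'\|/s_j\le M_j(x)$, where $\E M_j(X)^2<\infty$.

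\medskip
Necessity can only be expected if an error in $\theta_j$ changes the ranks. This is the role of the next assumption. In linear regression it says that $X$ is not constant.

\medskip
\noindent\textbf{Assumption} $(\mathbf N)$: If $s_j\equiv1$, then $m_j'(X;\theta_j)$ is not a.s.\ constant. Otherwise no non-trivial linear combination of the vectors $(m_j'/s_j)(X;\theta_j)$ and $(s_j'/s_j)(X;\theta_j)$ is a.s.\ constant.

\subsection{Regularity assumptions about the copula family}

\mbox{}

\medskip
\noindent\textbf{Assumption} $(\mathbf C)$: There are $\beta_0\in[0,\frac12)$, $\eta\in[0,1)$, $K<\infty$ and a neighbourhood $\mathcal U$ of $\alpha$ with the following properties.
\begin{enumerate}
\item[(i)] The function $\psi$ is continuously differentiable on $(0,1)^d$. With $\psi^{(j)}=\partial\psi/\partial u_j$,
\[
 \|\psi(u)\|\le K\,W(u)^{-\beta_0},\qquad \|\psi^{(j)}(u)\|\le K\,w(u_j)^{-\beta_0}W(u)^{-\eta}.
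\]
\item[(ii)] The derivative $\dot\psi(u;a)=\partial\psi(u;a)/\partial a^{\mathsf T}$ is continuous on $(0,1)^d\times\mathcal U$ and bounded there by $KW(u)^{-\eta}$. The matrix $I=-\E\dot\psi(U;\alpha)$ is nonsingular.
\end{enumerate}

These are the copula assumptions of Theorem~1 of \citet{OHN}, with $\beta_0=\max\{\beta_1,\beta_2\}$ in their notation. As they note, the usual families satisfy them with $\beta_0$ arbitrarily small. They imply $\E\psi(U)=0$, since $\E\log\{c(U;a)/c(U;\alpha)\}$ is maximal at $\alpha$ and may be differentiated under the expectation.

\medskip
\noindent\textbf{Assumption} $(\mathbf C_\Lambda)$: The function $g(z)=\psi(\Lambda^{-1}(z_1),\dots,\Lambda^{-1}(z_d))$ has bounded continuous second derivatives. With $Z_j=\Lambda(U_j)$, each function $\bar g_j(z)=\E[\partial_jg(Z)\mid Z_j=z]$ is Lipschitz.

\begin{proposition}\label{prop:fam}
Assumption $(\mathbf C_\Lambda)$ holds
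\begin{enumerate}
\item[(i)] with $\Lambda(u)=u$ for the bivariate Frank, Plackett and Ali--Mikhail--Haq $(|\alpha|<1)$ copulas;
\item[(ii)] with $\Lambda=\Phi^{-1}$ for Gaussian copulas of any dimension;
\item[(iii)] with $\Lambda=\log$ for the bivariate Clayton copula $(\alpha>0)$;
\item[(iv)] with the logit for the bivariate Gumbel copula $(\alpha>1)$, and for Student copulas of any dimension with known degrees of freedom.
\end{enumerate}
\end{proposition}

\subsection{Main results}

Fix $\beta\in(\beta_0,\frac12)$. For the usual families $\beta=\frac14$ will do. With $\Pn$ the empirical measure, define
\begin{equation}\label{eq:R}
 R_{jn}(t)=\sup_{A,H}\Big|\Pn\big(e_j(t)\in H,\,X\in A\big)^{1-\beta}
 -\big\{\Pn\big(e_j(t)\in H\big)\,\Pn(X\in A)\big\}^{1-\beta}\Big|,
\end{equation}
where $A$ runs through $\mathcal A_j$ and $H$ through the half-lines $(-\infty,y]$ and $(y,\infty)$. This function takes finitely many values, so it has a minimiser.

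\begin{theorem}\label{thm:univ}
Assume $(\mathbf C)$ and $(\mathbf{VC})$, and let $R_{jn}(\hth_j)\le\min_{t\in\mathcal T_j}R_{jn}(t)+n^{-1/2}$ for each $j$. Then \eqref{eq:equiv} holds. The convergence is uniform over all continuous $F_1,\dots,F_d$, all distributions of $X$ and all $\theta$.
\end{theorem}

The parameter $\theta$ need not be identifiable, and no rate for $\hth$ is assumed. The criterion controls directly how far the ranks move. The next theorems concern an arbitrary first step.

\begin{theorem}\label{thm:first}
Assume $(\mathbf C)$, $(\mathbf{ms})$, and $(\mathbf F_\beta)$ for some $\beta>\beta_0$. Then \eqref{eq:equiv} holds for every $\sqrt n$-consistent $\hth$.
\end{theorem}

\begin{remark}
Theorem~1 of \citet{OHN} requires $\max\{\beta_1+\frac1{r-1},\beta_2\}<\beta<\frac12$ and $\E M_j(X)^r<\infty$, which forces $r>3$. In Theorem~\ref{thm:first} the term $\frac1{r-1}$ is absent and $r=2$ suffices. The continuity, monotonicity and doubling conditions on $f_j$ are also removed, as are the continuity of $m_j'$, $s_j'$ and the lower bound on $s_j$.
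\end{remark}

\begin{theorem}\label{thm:suff}
Assume $(\mathbf C)$ and $(\mathbf{ms})$, and let $(\mathbf C_\Lambda)$ and $(\mathbf F_\Lambda)$ hold for some scale $\Lambda$. Then \eqref{eq:equiv} holds for every $\sqrt n$-consistent $\hth$.
\end{theorem}

\begin{theorem}\label{thm:nec}
Let $d=2$, and let the copula be Gaussian or Frank with $\alpha\neq0$, or Clayton with $\alpha\ge\frac12$. Take $\Lambda$ from Proposition~\ref{prop:fam}, and assume $(\mathbf{ms})$ and $(\mathbf N)$.
\begin{enumerate}
\item[(i)] The equivalence \eqref{eq:equiv} holds for every $\sqrt n$-consistent $\hth$ if and only if $(\mathbf F_\Lambda)$ holds.
\item[(ii)] Assume also $(\mathbf{VC})$ and $D_2(h)=o(h)$. Let $\hth$ be $\sqrt n$-consistent, and let $\sqrt n(\hth_1-\theta_1)$ have a nonsingular normal limit. Then \eqref{eq:equiv} holds for this $\hth$ if and only if $D_1(h)=o(h)$.
\end{enumerate}
\end{theorem}

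\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:univ}, \ref{thm:first} or~\ref{thm:suff}, $\sqrt n(\hal-\alpha)$ is asymptotically normal with mean zero and covariance matrix $I^{-1}\,\mathsf{var}\{\widetilde\psi(U)\}\,I^{-1}$, where
\[
 \widetilde\psi(u)=\psi(u)+\sum_{j=1}^d\int\big(\ind\{u_j\le v_j\}-v_j\big)\,\psi^{(j)}(v)\,dC(v;\alpha).
\]
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Margins with a density}

For such margins $(\mathbf F_\Lambda)$ is easy to check.

\begin{proposition}\label{prop:dens}
Let $F_j$ have a density $f_j$, and put $Q=f_j^*\,\{w(F_j)\lambda(F_j)\}^2$ on $\{0<F_j<1\}$.
\begin{enumerate}
\item[(i)] Suppose that $f_j^{3/2}$ is integrable on $\{w(F_j)\ge\delta\}$ for each $\delta>0$, and that $Q\to0$ as $w(F_j)\to0$. Then $D_j(h)=o(h)$.
\item[(ii)] Suppose that the support has a finite endpoint at which $\liminf Q>0$. Then $\liminf_{h\to0}D_j(h)/h>0$.
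\end{enumerate}
\end{proposition}

The following table spells out the condition $Q\to0$, with $w=w(F_j)$. The last column gives the exact range of shape parameters $k$ for which a gamma distribution satisfies $(\mathbf F_\Lambda)$.

\begin{center}
\begin{tabular}{l|ccc}
\hline
copula & lower border & upper border & gamma errors\\
\hline
Frank, Plackett & $f_j^*=o(w^{-2})$ & $f_j^*=o(w^{-2})$ & $k>1/3$\\
Gaussian & $f_j^*=o(|\log w|)$ & $f_j^*=o(|\log w|)$ & $k\ge1$\\
Clayton & $f_j^*=o(1)$ & $f_j^*=o(w^{-2})$ & $k>1$\\
Gumbel, Student & $f_j^*=o(1)$ & $f_j^*=o(1)$ & $k>1$\\
\hline
\end{tabular}
\end{center}

A density is not needed for $(\mathbf F_\Lambda)$. If $\Lambda(u)=u$ and $G_j$ is H\"older continuous of order $a$, then $D_j(h)=O(h^{2a})$. Hence the Frank copula allows every $a>\frac12$, which includes the Cantor distribution.

\subsection{Exponential and uniform errors}

The simulations in Section~3 of \citet{OHN} use linear regressions fitted by least squares, with one normal margin and one exponential or uniform margin.

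For the Gaussian copula, Theorem~\ref{thm:suff} shows that \eqref{eq:equiv} holds in this design. It holds in fact whenever the $f_j^*$ are bounded. For exponential errors $D_j(h)/h$ is of order $1/|\log h|$, so the convergence should be expected to be slow.

For the Clayton copula the simulated parameters are $\alpha=2$ and $\alpha=6$. Theorem~\ref{thm:nec}(ii) and Proposition~\ref{prop:dens}(ii) show that \eqref{eq:equiv} fails. The proof shows that the additional term is negative, as it is in the simulations. By Theorem~\ref{thm:univ} the failure disappears when least squares is replaced by the minimiser of \eqref{eq:R}.

\section{Conclusions and further discussions}\label{sec:concl}

Conditions on the margins in \eqref{eq:equiv} are the price of leaving the first step unspecified. For the families in Theorem~\ref{thm:nec} this price is exactly $(\mathbf F_\Lambda)$. With a suitable first step there is none.

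Necessity of $(\mathbf F_\Lambda)$ is not proved for the other families in Proposition~\ref{prop:fam}, nor for Clayton copulas with $\alpha<\frac12$, where the sign argument of Lemma~\ref{lem:sign} breaks down. We have not studied the computation or the finite sample behaviour of the minimiser of \eqref{eq:R}. Time series are not covered.

\appendix
\numberwithin{equation}{section}

\section{Proofs of the main results}

We write $\lesssim$ for inequality up to a constant, and $\Gn=\sqrt n(\Pn-\Pr)$. Probabilities are outer probabilities where necessary. The index $j$ is dropped when only one margin is involved.

Given $X$, the residual $e_j(t)$ is an increasing affine function of $\eps_j$. Hence its distribution function $F_{jt}$ is continuous, and $V_j(t)=F_{jt}(e_j(t))$ is uniform on $(0,1)$. Since $\eps_j=F_j^{-1}(U_j)$ a.s., we can write $V_j(t)=v_{jt}(U_j,X)$. Put
\[
 b(t)=\E\,\psi(V(t)),\qquad r(t)=\sum_j\E|V_j(t)-U_j| .
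\]
These are deterministic functions, and $b(\theta)=0$.

\subsection{Rank statistics calculated from residuals}

Call a class $\mathcal F$ of functions with values in $[-1,1]$ \emph{polynomial}, with constants $A\ge e$ and $v$, if one of the following holds for all $\epsilon\in(0,1)$:
\begin{itemize}
\item (first kind) its $L_2(Q)$ covering numbers are at most $(A/\epsilon)^v$ for every probability measure $Q$;
\item (second kind) its $L_2(\Pr)$ bracketing numbers are at most $(A/\epsilon)^v$.
\end{itemize}
All our classes are jointly measurable in a Euclidean parameter. VC classes of sets are of the first kind \citep[Theorem~2.6.4]{VW}. Applying a bounded $L$-Lipschitz map to finitely many classes of one kind gives a class of that kind, with $A$ multiplied by $O(L)$.

We use the following maximal inequality. If $\mathcal F$ is polynomial and $\sup_{\mathcal F}\E f^2\le\sigma^2\le1$, then
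\begin{equation}\label{eq:max}
 \E\sup_{f\in\mathcal F}|\Gn f|\lesssim\sigma\sqrt{\log(A/\sigma)}+n^{-1/2}\log(A/\sigma),
\end{equation}
with a constant depending only on $v$. See \citet[Proposition~2.1]{GG} for the first kind and \citet[Lemma~3.4.2]{VW} for the second.

\begin{lemma}\label{lem:weight}
Let $\mathcal B$ be a polynomial class of sets and $0<\gamma<\frac12$. Then
\[
 \sup_{B\in\mathcal B}\frac{|\Gn\ind_B|}{\{\Pr(B)+1/n\}^\gamma}=O_P(1),\qquad
 \sup_{B\in\mathcal B}\big|\Pn(B)^{1-\gamma}-\Pr(B)^{1-\gamma}\big|=O_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Consider the sets with $2^{-k}<\Pr(B)+1/n\le2^{1-k}$, where $1\le2^k\le2n$. By \eqref{eq:max}, the first supremum over these sets has expectation $\lesssim(k+1)2^{-k(1/2-\gamma)}$. This is summable in $k$.

For $\Pr(B)\ge1/n$ the second claim follows from $|x^{1-\gamma}-y^{1-\gamma}|\le|x-y|\,y^{-\gamma}$. For $\Pr(B)<1/n$ the first claim gives $\Pn(B)=O_P(n^{-1/2-\gamma})$, and $(\frac12+\gamma)(1-\gamma)\ge\frac12$.
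\end{proof}

The next lemma reduces \eqref{eq:equiv} to a property of the function $b$. Its proof follows the classical linearisation of rank statistics \citep{RSZ}. The difference from \citet{OHN} is that the ranks are compared with $V(\hth)$ rather than with $U$, so that no density appears.

\begin{lemma}\label{lem:main}
Assume $(\mathbf C)$. Let $\Pr(\hth\in\mathcal S_n)\to1$ and $r(\hth)=o_P(1)$. Suppose that the classes
\begin{equation}\label{eq:classes}
 \big\{\ind\{e_j(t)\le y\}:t\in\mathcal S_n,\ y\in\RR\big\},\qquad\{V_j(t):t\in\mathcal S_n\},\qquad j=1,\dots,d,
\end{equation}
are polynomial, all of one kind and with constants independent of $n$. Then, with probability tending to one, \eqref{eq:ee} has exactly one root $\hal$ in a fixed ball around $\alpha$. It is consistent, and
\begin{equation}\label{eq:rep}
 \sqrt n(\hal-\alpha)=\{I^{-1}+o_P(1)\}\big\{\Gn\widetilde\psi(U)+\sqrt n\,b(\hth)+o_P(1)\big\}.
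\end{equation}
Consequently \eqref{eq:equiv} holds if and only if $\sqrt n\,b(\hth)=o_P(1)$. The margins, the law of $X$ and $\theta$ may depend on $n$.
\end{lemma}

\begin{proof}
We may assume $\eta\ge\beta_0$. Choose $\omega$ and $\gamma$ with
\[
 \max\{\tfrac12+\beta_0,\eta\}<\omega<1,\qquad\beta_0<\gamma<\tfrac12,\qquad\omega(1-\gamma)<\tfrac12 .
\]
Put $k_n=\lceil\omega\log_2n\rceil$ and $\delta_n=2^{1-k_n}$, so that $n^{-1/2}\delta_n^\gamma=o(\delta_n)$. Write $V_i=V_i(\hth)$ and $\mathrm J_n=\{i:W(V_i)\ge\delta_n\}$.

\smallskip
\noindent\textit{Step 1: the ranks.} Apply Lemma~\ref{lem:weight} to the sets $\{e_j(t)\le y\}$ and to their complements. This gives $\max_i\|\hU_i-V_i\|=O_P(n^{-1/2})$, and
\begin{align}
 \#\{i:W(V_i)\le v\}&\le O_P(1)\,nv&&\text{uniformly in }v\ge\delta_n,\label{eq:count}\\
 |\hU_{ji}-V_{ji}|&\le O_P(n^{-1/2})\,w(V_{ji})^\gamma=o_P(1)\,w(V_{ji})&&\text{uniformly in }i\in\mathrm J_n.\label{eq:close}
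\end{align}
Summing \eqref{eq:count} over dyadic values of $v$ gives, uniformly in $\delta$,
\begin{equation}\label{eq:tail}
 \frac1n\sum_{i\in\mathrm J_n}W(V_i)^{-\eta}\,\ind\{W(V_i)\le\delta\}\le O_P(1)\,\delta^{1-\eta}.
\end{equation}
For the $O_P(n\delta_n)$ indices outside $\mathrm J_n$ we use only $W(\hU_i)\ge1/(n+1)$, which holds also in the presence of ties.

\smallskip
\noindent\textit{Step 2: a law of large numbers.} By \eqref{eq:max}, $n^{-1}\sum_{i,j}|V_{ji}-U_{ji}|=r(\hth)+O_P(n^{-1/2})=o_P(1)$. So the empirical measures of the $V_i$ and of the $\hU_i$ converge weakly in probability to $C=C(\cdot;\alpha)$. Together with \eqref{eq:close}, \eqref{eq:tail} and $\delta_nn^\eta\to0$ this yields
\begin{equation}\label{eq:lln}
 \frac1n\sum_i\varphi(\hU_i)=\E\varphi(U)+o_P(1)\quad\text{for continuous }\varphi\text{ with }|\varphi|\lesssim W^{-\eta}.
\end{equation}

\smallskip
\noindent\textit{Step 3: truncation.} Let $\chi_k=\min\{(2^kW-1)_+,1\}$ and $\psi_k=\chi_k\psi$, and argue coordinatewise. We have $\psi_{k_n}=\psi$ on $\{W\ge\delta_n\}$. Also $\Pr(W(V(t))\le v)\le2dv$, so $|\E\psi_{k_n}(V(t))-b(t)|\lesssim\delta_n^{1-\beta_0}$. Therefore
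\begin{equation}\label{eq:dec}
 \sqrt n\{S_n(\alpha)-b(\hth)\}=\Gn\psi_{k_n}(V(t))\big|_{t=\hth}+\frac1{\sqrt n}\sum_{i\in\mathrm J_n}\{\psi(\hU_i)-\psi(V_i)\}+O_P(n^{1/2+\beta_0}\delta_n),
\end{equation}
and the remainder is $o_P(1)$.

The function $\psi_{k+1}-\psi_k$ is $O(2^{k\beta_0})$, is $O(4^k)$-Lipschitz and vanishes on $\{W>2^{1-k}\}$. By \eqref{eq:max}, for $1\le k<k_n$,
\[
 \E\sup_{t\in\mathcal S_n}\big|\Gn(\psi_{k+1}-\psi_k)(V(t))\big|\lesssim k\,2^{-k(1/2-\beta_0)} .
\]
So $k_n$ in \eqref{eq:dec} can be replaced by a fixed $L$, with an error that is small in probability for large $L$. For fixed $L$ we have $\E\{\psi_L(V(t))-\psi_L(U)\}^2\lesssim r(t)$. Hence \eqref{eq:max} allows us to replace $V(\hth)$ by $U$. Finally $\E(\psi-\psi_L)^2(U)\to0$ as $L\to\infty$. Thus the first term in \eqref{eq:dec} is $\Gn\psi(U)+o_P(1)$.

\smallskip
\noindent\textit{Step 4: the effect of ranking.} The second term in \eqref{eq:dec} equals
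\[
 \sum_j\frac1n\sum_{i\in\mathrm J_n}\psi^{(j)}(V_i^*)\sqrt n(\hU_{ji}-V_{ji}),
\]
with $V_i^*$ between $V_i$ and $\hU_i$. By \eqref{eq:close} and $\gamma>\beta_0$, the summands are bounded by $O_P(1)W(V_i)^{-\eta}$. By \eqref{eq:tail}, inserting the factor $\chi_L(V_i)$ changes the expression by at most $O_P(1)2^{-L(1-\eta)}$, where the $O_P(1)$ does not depend on $L$.

Let $\mathbb B_{nj}(u)=\Gn\ind\{U_j\le u\}$. The symmetric difference of $\{e_j(t)\le y\}$ and $\{U_j\le F_{jt}(y)\}$ has probability at most $3\sqrt{r(t)}$. So \eqref{eq:max} gives $\sqrt n(\hU_{ji}-V_{ji})=\mathbb B_{nj}(V_{ji})+o_P(1)$, uniformly in $i$. For fixed $L$ the $j$th term is therefore
\[
 \frac1n\sum_i(\chi_L\psi^{(j)})(V_i)\,\mathbb B_{nj}(V_{ji})+o_P(1)=\int(\chi_L\psi^{(j)})(v)\,\mathbb B_{nj}(v_j)\,dC(v)+o_P(1).
\]
The last step uses Step 2 and Donsker's theorem, by which $\mathbb B_{nj}$ is, with high probability, uniformly close to one of finitely many continuous functions. Since $\E\mathbb B_{nj}(u)^2\le w(u)$ and $\int w(v_j)^{1/2}|\psi^{(j)}(v)|\,dC(v)<\infty$, we may let $L\to\infty$. The same integral shows that $\widetilde\psi(U)$ is square integrable. Altogether
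\[
 \sqrt n\,S_n(\alpha)=\Gn\widetilde\psi(U)+\sqrt n\,b(\hth)+o_P(1).
\]

\smallskip
\noindent\textit{Step 5: the root.} Apply \eqref{eq:lln} to $\psi$, to $\dot\psi(\cdot;\alpha)$ and to $\sup_{\|a-\alpha\|\le\epsilon}\|\dot\psi(\cdot;a)-\dot\psi(\cdot;\alpha)\|$. The expectation of the last function tends to zero with $\epsilon$. Hence $S_n(\alpha)=o_P(1)$, and with probability tending to one $a\mapsto a+I^{-1}S_n(a)$ is a contraction, with factor $\frac12$, of a small closed ball around $\alpha$. Its fixed point $\hal$ satisfies $\|\hal-\alpha\|\le2\|I^{-1}S_n(\alpha)\|$. The mean value theorem now gives \eqref{eq:rep}. Taking $\mathcal S_n=\{\theta\}$ gives \eqref{eq:rep} for $\tal$ with $b=0$.

Only $C$ and the constants of the classes have entered the bounds, which proves the last sentence of the lemma.
\end{proof}

Corollary~\ref{cor} follows from \eqref{eq:rep} once the theorems are proved.

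\subsection{Proofs of Theorems \ref{thm:univ} and \ref{thm:first}}

Both theorems rest on the following lemma. The first-order term of $b$ vanishes simply because $V_j$ and $U_j$ have the same distribution.

\begin{lemma}\label{lem:first}
Assume $(\mathbf C)$. Let $\beta\in(\beta_0,\frac12)$, $\varrho=1/(1-\beta)$ and $0<h_n\to0$. Let each $V_{nj}=v_{nj}(U_j,X)$ be uniform on $(0,1)$, where the law of $X$ may depend on $n$. Suppose that
\begin{equation}\label{eq:star}
 \Pr\big(|v_{nj}(u,X)-u|\ge z\big)\le\big\{h_nw(u)^\beta/z\big\}^\varrho\qquad\text{for }0<u<1,\ 0<z\le w(u)/2 .
\end{equation}
Then $\E|V_{nj}-U_j|\to0$ and $\E\psi(V_n)=o(h_n)$.
\end{lemma}

\begin{proof}
Let $B_{nj}=\{|V_{nj}-U_j|\ge w(U_j)/2\}$ and $B_n=\bigcup_jB_{nj}$. By \eqref{eq:star},
\[
 \Pr(B_n)\le d\int_0^1\min\{1,(2h_n)^\varrho/w(u)\}\,du\lesssim h_n^\varrho\log(1/h_n).
\]
As $V_n$ and $U$ have uniform margins, $B_n$ contributes $O(\Pr(B_n)^{1-\beta_0})$ to $\E\{\psi(V_n)-\psi(U)\}$. This is $o(h_n)$ because $\varrho(1-\beta_0)>1$.

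Put $Z_{nj}=(V_{nj}-U_j)\ind_{B_{nj}^c}/\{h_nw(U_j)^\beta\}$. Then $\Pr(|Z_{nj}|\ge z\mid U)\le z^{-\varrho}$ for all $z>0$. In particular $V_n-U\to0$ in probability. We have
\[
 h_n^{-1}\{\psi(V_n)-\psi(U)\}\ind_{B_n^c}=\sum_jA_{nj}Z_{nj},\qquad
 A_{nj}=\ind_{B_n^c}\,w(U_j)^\beta\int_0^1\psi^{(j)}(U+s(V_n-U))\,ds .
\]
Here $|A_{nj}|\lesssim W(U)^{-\eta}$, and $A_{nj}-A_j\to0$ in probability, where $A_j=w(U_j)^\beta\psi^{(j)}(U)$. For each $z>0$,
\[
 \E|(A_{nj}-A_j)Z_{nj}|\lesssim z\,\E|A_{nj}-A_j|+z^{1-\varrho}\,\E W(U)^{-\eta},
\]
so the left side tends to zero. Now $Z_{nj}$ is a function of $(U_j,X)$, and $X$ is independent of $U$. Hence
\begin{equation}\label{eq:lin}
 h_n^{-1}\E\{\psi(V_n)-\psi(U)\}=\sum_j\int_0^1a_j(u)\,\zeta_{nj}(u)\,du+o(1),
\end{equation}
where $a_j(u)=\E[A_j\mid U_j=u]$ is integrable and the functions $\zeta_{nj}(u)=\E[Z_{nj}\mid U_j=u]$ are uniformly bounded.

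The derivation of \eqref{eq:lin} used only the bounds in $(\mathbf C)$(i). So it applies with $\Gamma(u_j)$ in place of $\psi(u)$, where $\Gamma'$ is continuous with compact support in $(0,1)$. The left side is then zero, which gives $\int\Gamma'w^\beta\zeta_{nj}\to0$. The functions $\Gamma'w^\beta$ are dense in $L_1(0,1)$. Therefore $\int a_j\zeta_{nj}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
We argue along an arbitrary sequence of margins, laws of $X$ and values of $\theta$. This gives the uniformity.

\smallskip
\noindent\textit{The classes.} By $(\mathbf{VC})$ and Sauer's lemma, the functions $e(t)$ order $N$ given points in only polynomially many ways. Hence the sets $\{e(t)\le y\}$ form a VC class. Next, $V(t)$ is the integral over $(x',z')$ of the indicator of a set from the second class in $(\mathbf{VC})$. By Jensen's inequality, $L_2(Q)$ distances between the $V(t)$ are at most the $L_2(Q\otimes\Pr)$ distances between these indicators, as in \citet{NP}. So the classes \eqref{eq:classes}, with $t$ unrestricted, are polynomial of the first kind.

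\smallskip
\noindent\textit{The criterion.} Let $R(t)$ be \eqref{eq:R} with $\Pr$ in place of $\Pn$. Lemma~\ref{lem:weight} with $\gamma=\beta$ gives $\sup_t|R_n(t)-R(t)|=O_P(n^{-1/2})$. By independence $R(\theta)=0$. Therefore $R(\hth)=O_P(n^{-1/2})$.

\smallskip
\noindent\textit{Verifying \eqref{eq:star}.} Fix $t$, $u$ and $0<z\le w(u)/2$. Let $y$ be the largest solution of $F_t(y)=u-z$. Then
\[
 A:=\{x:v_t(u,x)\le u-z\}=\{x:q(x;\theta,F^{-1}(u))\le q(x;t,y)\}\in\mathcal A .
\]
Put $\pi=\Pr(X\in A)$. If $X\in A$ and $\eps\le F^{-1}(u)$, then $e(t)\le y$. So
\[
 \Pr(e(t)\le y,\,X\in A)\ge u\pi,\qquad\Pr(e(t)>y,\,X\in A)\le(1-u)\pi .
\]
The corresponding products of probabilities are $(u-z)\pi$ and $(1-u+z)\pi$. Use the first inequality if $u\le\frac12$ and the second otherwise. This gives
\[
 R(t)\ge\pi^{1-\beta}(1-\beta)\,z\,\{w(u)+z\}^{-\beta}\ge\pi^{1-\beta}z/\{3w(u)^\beta\}.
\]
For the set $\{x:v_t(u,x)\ge u+z\}$ take the smallest solution $y$ of $F_t(y)=u+z$. This set is again in $\mathcal A$, and on it $e(t)\le y$ implies $\eps\le F^{-1}(u)$. The two inequalities are reversed and the same bound follows. Thus $V_j(t)$ satisfies \eqref{eq:star} whenever $h_n\ge6R_j(t_j)$.

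\smallskip
Lemma~\ref{lem:first} applies to every sequence of such $t$. So for each fixed $L$, $\sqrt n\,b(t)\to0$ and $r(t)\to0$ uniformly over $\{t:\max_jR_j(t_j)\le Ln^{-1/2}\}$. Lemma~\ref{lem:main} completes the proof.
\end{proof}

From now on assume $(\mathbf{ms})$. Enlarge $M_j$ so that $1/M_j$ is smaller than the radius of the ball in $(\mathbf{ms})$, and restrict $t_j$ to that ball. Since $\partial e/\partial t=-(m'+e\,s')/s$, the variable $\xi(t)=\kappa(e(t))$ satisfies
\begin{equation}\label{eq:lip}
 |\xi(t)-\xi(t')|\le M\|t-t'\|,\qquad M=M(X).
\end{equation}
Let $M^\circ$ be an independent copy of $M$, and let $\E^\circ$ integrate over it. With $h=\|t-\theta\|$, \eqref{eq:lip} gives
\begin{equation}\label{eq:sand}
 \E^\circ G\big(\xi-h(M+M^\circ)\big)\le V(t)\le\E^\circ G\big(\xi+h(M+M^\circ)\big).
\end{equation}
As $G$ is uniformly continuous, $r(t)\to0$ when $t\to\theta$.

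Without $(\mathbf{VC})$ we need a small modification. Define the \emph{modified residual} as $e(t^X)$, where $t^X$ is the projection of $t$ onto the closed ball with centre $\theta$ and radius $1/M(X)$. It is still increasing and affine in $\eps$, and it still satisfies \eqref{eq:lip} and \eqref{eq:sand}. Since $\max_iM(X_i)=o_P(\sqrt n)$, for a $\sqrt n$-consistent $\hth$ all $n$ modified residuals equal the original ones with probability tending to one. In the proofs of Theorems~\ref{thm:first} and~\ref{thm:suff}, the symbols $e$, $V$, $b$ and $r$ refer to the modified residuals.

\begin{lemma}\label{lem:brack}
If each $G_j$ is H\"older continuous, then for the modified residuals the classes \eqref{eq:classes} are polynomial of the second kind.
\end{lemma}

\begin{proof}
Let $a\le1$ be the H\"older exponent. In a location model $\partial\xi(t)/\partial\xi=1$. Otherwise $\kappa'=\exp(-|\kappa|)$, $|\xi(t)-\xi|\le1$ and $|\log s(X;t^X)-\log s(X;\theta)|\le1$, so that $\partial\xi(t)/\partial\xi\ge\exp(-2)$. Hence, given $X$, the distribution function of $\xi(t)$ is H\"older continuous, uniformly in $t$ and $X$.

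Let $t'$ run through a $\delta$-net of the ball. Let $y'<y''$ be consecutive quantiles of $\xi(t')$, possibly infinite, at levels at most $\delta$ apart. If $\|t-t'\|\le\delta$ and $y'\le y\le y''$, then
\[
 \ind\{\xi(t')\le y'-\delta M\}\le\ind\{\xi(t)\le y\}\le\ind\{\xi(t')\le y''+\delta M\}.
\]
The two bounds differ with probability $O(\delta^a)$. In the same way $|V(t)-V(t')|\lesssim\delta^a(1+M)^a$. The number of brackets is polynomial in $1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We may decrease $\beta$ so that $\beta<\frac12$, and then $\varrho=1/(1-\beta)<2$. By $(\mathbf F_\beta)$ the functions $G$, $G^{1-\beta}$ and $(1-G)^{1-\beta}$ are Lipschitz. Hence
\[
 |G(y+s)-G(y)|\lesssim|s|\,w(G(y))^\beta+|s|^\varrho ,
\]
and \eqref{eq:sand} gives
\[
 |v_t(u,X)-u|\lesssim h(1+M)\,w(u)^\beta+\{h(1+M)\}^\varrho .
\]
Suppose that the left side is at least $z$, where $z\le w(u)$. As $z^{1-\beta}\ge z\,w(u)^{-\beta}$, it follows that $h(1+M)\gtrsim z\,w(u)^{-\beta}$. Markov's inequality for $(1+M)^\varrho$ gives \eqref{eq:star} with $h_n$ a constant multiple of $\|t-\theta\|$. By Lemma~\ref{lem:first}, $b(t)=o(\|t-\theta\|)$. Now apply Lemmas~\ref{lem:brack} and~\ref{lem:main}.
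\end{proof}

\subsection{Proofs of Theorems \ref{thm:suff} and \ref{thm:nec}}

The definition of a scale gives $\lambda(\frac12)/2\le\lambda\le\lambda(\frac12)/(2w)$. For an interval $J$ with length $\ell$ and midpoint $\bar u$ it also gives
\begin{equation}\label{eq:scale}
 \ell\lambda(\bar u)\le\lambda(\tfrac12),\qquad\lambda(\bar u)\le2\lambda(u)\quad\text{for }u\in J\cap(0,1).
\end{equation}
Thus $D(h)\le\lambda(\frac12)^2$. Comparison with the longest of three adjacent intervals shows that
\begin{equation}\label{eq:three}
 \nu(J\cup J'\cup J'')\le108\max\{\nu(J),\nu(J'),\nu(J'')\}.
\end{equation}
Put $\Delta_j=\Delta_j(t)=\Lambda(V_j(t))-\Lambda(U_j)$. All moments of $\Delta_j$ are finite.

\begin{lemma}\label{lem:taylor}
Under $(\mathbf C_\Lambda)$, $\|b(t)\|\lesssim\sum_j\E\Delta_j^2$.
\end{lemma}

\begin{proof}
By Taylor's formula, $b(t)=\sum_j\E[\partial_jg(Z)\Delta_j]+O(\sum_j\E\Delta_j^2)$. As $\Delta_j$ is a function of $(U_j,X)$, the $j$th term equals $\E[\bar g_j(Z_j)\Delta_j]$. The variables $Z_j+\Delta_j$ and $Z_j$ have the same law, so
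\begin{equation}\label{eq:cancel}
 \E\int_{Z_j}^{Z_j+\Delta_j}\bar g_j(\zeta)\,d\zeta=0 .
\end{equation}
Since $\bar g_j$ is Lipschitz, the integral differs from $\bar g_j(Z_j)\Delta_j$ by $O(\Delta_j^2)$.
\end{proof}

\begin{lemma}\label{lem:upper}
With $h=\|t_j-\theta_j\|>0$, we have $\E\Delta_j^2\lesssim\{\E D_j(hM_j)^2\}^{1/2}$. In particular, if $D_j(h)=o(h)$, then $\E\Delta_j^2=o(\|t_j-\theta_j\|)$.
\end{lemma}

\begin{proof}
Let $0<\epsilon\le\lambda(\frac12)^2/8$. Define $\tau_0\le\frac12\le\tau_1$ by $\tau_0^3\lambda(\tau_0)^2=(1-\tau_1)^3\lambda(\tau_1)^2=\epsilon$. Let $\Lambda_\epsilon$ equal $\Lambda$ on $[\tau_0,\tau_1]$ and be constant on $[0,\tau_0]$ and on $[\tau_1,1]$. For $u\le\tau_0$ we have $\Lambda(\tau_0)-\Lambda(u)\le\tau_0\lambda(\tau_0)\log(\tau_0/u)$, and similarly at the upper end. So $\E\{\Lambda(U)-\Lambda_\epsilon(U)\}^2\le4\epsilon$.

We claim that for every interval $J=[u',u'']$ of length $\ell$,
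\begin{equation}\label{eq:osc}
 \ell\,\{\Lambda_\epsilon(u'')-\Lambda_\epsilon(u')\}^2\le4\nu(J)\{1+\nu(J)/\epsilon\}.
\end{equation}
On the lower half $[u',\bar u]$ we have $\lambda(v)\le\bar u\lambda(\bar u)/v$. If $u'\ge\bar u/2$, the increment of $\Lambda_\epsilon$ over this half is at most $\ell\lambda(\bar u)$. Otherwise $\bar u<\ell$. The increment is then zero if $\bar u\le\tau_0$. If $\bar u>\tau_0$, it is at most $\ell\lambda(\bar u)\log(\bar u/\tau_0)$, where
\[
 \log^2(\bar u/\tau_0)\le\bar u/\tau_0\le\bar u^3\lambda(\bar u)^2/\epsilon\le\nu(J)/\epsilon .
\]
The upper half is symmetric, and \eqref{eq:osc} follows.

Condition on $X$ and put $s=hM$. If $ks\le\xi<ks+s$, then by \eqref{eq:lip} both $U$ and $G(\xi(t))$ lie in $[G(ks-s),G(ks+2s)]$. Sum \eqref{eq:osc} over these intervals and use \eqref{eq:three}. For $\Xi=\Lambda_\epsilon(G(\xi(t)))$ this gives
\[
 \E\{\Xi-\Lambda(U)\}^2\lesssim\epsilon+\E D(hM)+\E D(hM)^2/\epsilon .
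\]
Both $\Xi$ and $\Lambda(V(t))$ are non-decreasing functions of $\xi(t)$, and $\Lambda(V(t))$ has the law of $\Lambda(U)$. Among all couplings of two laws, the monotone one minimises the $L_2$ distance. Hence $\|\Xi-\Lambda(V(t))\|_2\le\|\Xi-\Lambda(U)\|_2$, and $\E\Delta^2\le4\E\{\Xi-\Lambda(U)\}^2$. Now choose $\epsilon=\{\E D(hM)^2\}^{1/2}/8$.

If $D(h)=o(h)$, then $D(s)\lesssim s$ for all $s>0$. The last assertion follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
As $\lambda$ is bounded below, $(\mathbf F_\Lambda)$ gives $\{G_j(kh+h)-G_j(kh)\}^3\lesssim h$ for all $k$. So $G_j$ is H\"older continuous and Lemma~\ref{lem:brack} applies. Lemmas~\ref{lem:taylor} and~\ref{lem:upper} give $b(t)=o(\|t-\theta\|)$. Apply Lemma~\ref{lem:main}.
\end{proof}

For Theorem~\ref{thm:nec} we return to the original residuals.

\begin{lemma}\label{lem:lower}
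Assume $(\mathbf N)$ and fix $j$. There is $c_1>0$ such that for each small $h$ some coordinate unit vector $\mathsf v$ satisfies
\[
 \E\min\{\Delta_j(t)^2,1\}\ge c_1D_j(c_1h)\qquad\text{whenever }\|t_j-\theta_j-h\mathsf v\|\le c_1h .
\]
\end{lemma}

\begin{proof}
Put $\pi(\xi)=(1,0)^{\mathsf T}$ in a location model, and $\pi(\xi)=(1,\eps)^{\mathsf T}/(1+|\eps|)$ otherwise. The function $\pi$ is Lipschitz in $\xi$, and its range has a compact closure $\Pi$ that does not contain zero. Let $B(x)$ be the matrix with the columns $m'/s$ and $s'/s$, evaluated at $(x;\theta)$. For fixed $X=x$, uniformly in $\xi$,
\begin{equation}\label{eq:exp}
 \xi(\theta+h\mathsf v)=\xi-h\,\mathsf v^{\mathsf T}B(x)\pi(\xi)+o(h).
\end{equation}

Let $\pi_0\in\Pi$. By $(\mathbf N)$, some coordinate $\mathsf v^{\mathsf T}B(X)\pi_0$ is not a.s.\ constant. So there are sets $A,A'$ of positive probability and $c_0>0$ such that
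\[
 \mathsf v^{\mathsf T}B(x')\pi'-\mathsf v^{\mathsf T}B(x)\pi\ge3c_0\qquad\text{for }x\in A,\ x'\in A'
\]
and for all $\pi,\pi'$ in a neighbourhood of $\pi_0$. Here we shrink $A$ and $A'$ so that $M$ is bounded on them and, by Egorov's theorem, \eqref{eq:exp} is uniform on them. Finitely many such neighbourhoods cover $\Pi$. Take a common $c_0$, and let $c_1\le c_0$ be so small that $2c_1M\le c_0$ on all the sets involved.

For small $h$, the values of $\pi$ on any cell $[kc_1h,(k+1)c_1h]$ lie in one of the neighbourhoods. This assigns $\mathsf v,A,A'$ to each cell. For some $\mathsf v$, the cells assigned to $\mathsf v$ carry at least the fraction $1/p_j$ of $D(c_1h)$. Take such a cell, let $J$ be its image under $G$, and let $\|t-\theta-h\mathsf v\|\le c_1h$.

By \eqref{eq:exp} and \eqref{eq:lip}, the value of $\xi(t)$ at any point of the cell with $x\in A$ exceeds its value at any point of the cell with $x'\in A'$. Thus $v_t(u,x)\ge v_t(u',x')$ for all interior points $u,u'$ of $J$. Let $u$ be in the lowest third of $J$ and $u'$ in the highest third. By \eqref{eq:scale},
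\[
 \Delta(u,x)-\Delta(u',x')\ge\Lambda(u')-\Lambda(u)\ge\ell\lambda(\bar u)/6 .
\]
So $|\Delta|\ge\ell\lambda(\bar u)/12$ on the whole of (lowest third)$\times A$ or on the whole of (highest third)$\times A'$. As $\ell\lambda(\bar u)$ is bounded, $\E[\min\{\Delta^2,1\}\ind\{U\in J\}]\gtrsim\nu(J)$, with a constant that does not depend on $c_1$. Sum over the cells and take $c_1$ small enough.
\end{proof}

The next lemma is proved in Appendix~\ref{app:fam}.

\begin{lemma}\label{lem:sign}
For the copulas in Theorem~\ref{thm:nec} there are $c_2>0$ and $K<\infty$ such that, for $t$ near $\theta$,
\[
 -\sign(\alpha)\,b(t)\ge c_2\,\E\min\{\Delta_1^2,1\}-K\,\E\Delta_2^2-K\|t-\theta\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Sufficiency follows from Theorem~\ref{thm:suff}. The copulas are exchangeable, so for necessity we may suppose that $D_1(h)\neq o(h)$. Then $D_1(c_1h_k)\ge\epsilon h_k$ for some $\epsilon>0$ and some sequence $h_k\to0$. Passing to a subsequence, we may assume that the numbers $n_k=\lceil h_k^{-2}\rceil$ are distinct and that the vector $\mathsf v$ in Lemma~\ref{lem:lower} is the same for all $h_k$.

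(i) Take $\hth=(\theta_1+h_k\mathsf v,\theta_2)$ for $n=n_k$, and $\hth=\theta$ for other $n$. Lemma~\ref{lem:main} applies with a one-point set $\mathcal S_n$. Here $\Delta_2=0$, so Lemmas~\ref{lem:lower} and~\ref{lem:sign} give $\liminf_k\sqrt{n_k}\,|b(\hth)|>0$. Hence \eqref{eq:equiv} fails.

(ii) Lemma~\ref{lem:main} applies by the first step in the proof of Theorem~\ref{thm:univ}. By Lemma~\ref{lem:upper}, the last two terms in Lemma~\ref{lem:sign} are $o_P(n^{-1/2})$ at $t=\hth$. Along $n_k$, the event $\|\hth_1-\theta_1-h_k\mathsf v\|\le c_1h_k$ has probability bounded away from zero. On this event $-\sign(\alpha)\sqrt{n_k}\,b(\hth)\ge c_1c_2\epsilon-o_P(1)$. Hence \eqref{eq:equiv} fails.
\end{proof}

\section{Calculations for the copula families}\label{app:fam}

\begin{proof}[Proof of Proposition~\ref{prop:fam}]
For a Gaussian copula, $g$ is quadratic and $Z$ is normal, so $\bar g_j$ is affine. For the other families we show that, in the coordinates $z_j=\Lambda(u_j)$, the first two derivatives of $g$ and the first derivatives of $\log c$ are bounded. This suffices, because then
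\[
 \bar g_j'(z)=\E[\partial_j^2g+\partial_jg\,\partial_j\log c\mid Z_j=z]
\]
is bounded. In (i) the bounds are clear, as $\log c$ is smooth in $(u,a)$ up to the boundary of the unit square.

\smallskip
\noindent\textit{Clayton.} Put $p=1+1/\alpha$, $v=u_1^\alpha$ and $\tau=v(u_2^{-\alpha}-1)$. Differentiating
\[
 \log c=\log(1+\alpha)-(1+\alpha)\log(u_1u_2)-(2+1/\alpha)\log(u_1^{-\alpha}+u_2^{-\alpha}-1)
\]
gives $\partial_1\log c=-(1+\alpha)+(1+2\alpha)/(1+\tau)$ and
\begin{equation}\label{eq:H}
 -\partial_1g=H_v(\tau):=\frac{\tau-1}{\tau+1}+(p+1)\,\frac{(v+\tau)\log(v+\tau)-v\log v}{(1+\tau)^2}.
\end{equation}
In these variables $\partial_1=\alpha(v\partial_v+\tau\partial_\tau)$ and $\partial_2=-\alpha(v+\tau)\partial_\tau$. The functions $H_v$, $v\partial_vH_v$ and $(v+\tau)\partial_\tau H_v$ are bounded for $0<v\le1$ and $\tau\ge0$. The remaining derivatives are bounded by symmetry.

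\smallskip
\noindent\textit{Gumbel.} Put $x_j=-\log u_j$, $S=(x_1^\alpha+x_2^\alpha)^{1/\alpha}$, $\pi_j=(x_j/S)^\alpha$ and $E=\alpha^{-2}\sum_j\pi_j\log\pi_j$. Then
\begin{align*}
 \log c&=-S+x_1+x_2+(\alpha-1)\log(x_1x_2)+(1-2\alpha)\log S+\log(S+\alpha-1),\\
 \psi&=-SE+\alpha^{-1}\log(\pi_1\pi_2)+(1-2\alpha)E+(SE+1)/(S+\alpha-1).
\end{align*}
For $\mathsf D_j=x_j\,\partial/\partial x_j$ we have $\mathsf D_jS=\pi_jS\le x_j$ and $\mathsf D_k\pi_j=\pm\alpha\pi_1\pi_2$. Let $\pi_*=\min_j\pi_j$. Then $E$ and its $\mathsf D$-derivatives of orders one and two are $O(\pi_*|\log\pi_*|)=O(\pi_*^{1/\alpha})=O(\min_jx_j/S)$. So the $\mathsf D$-derivatives of $\psi$ of orders one and two are $O(1+\min_jx_j)$. Also $\mathsf D_j\log c=O(1+x_j)$. Finally $\partial_j=-\phi(x_j)\mathsf D_j$, where $\phi(x)=(1-e^{-x})/x$ satisfies $|\phi|+|x\phi'|\lesssim1/(1+x)$.

\smallskip
\noindent\textit{Student.} Let $T$ be the univariate Student distribution function and $x_j=T^{-1}(u_j)$. Then $\partial_j=\sigma(x_j)\,\partial/\partial x_j$, where $\sigma=T(1-T)/T'$ satisfies $\sigma(x)=O(1+|x|)$ and $\sigma'=O(1)$. Up to an additive constant, each coordinate of $\psi$ is a quadratic form in $x$ divided by the sum of a positive constant and a positive definite form. Its derivatives of order $k=1,2$ are $O((1+\|x\|)^{-k})$. Also $\partial\log c/\partial x_j=O(1/(1+|x_j|))$.
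\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Let $\Delta^*=|\Delta_1|$ for the Gaussian copula. For the other two copulas, where $g$ has bounded first derivatives, let $\Delta^*=\min\{|\Delta_1|,1\}$. In each case
\[
 |g(Z+\Delta)-g(Z_1+\Delta_1,Z_2)-g(Z_1,Z_2+\Delta_2)+g(Z)|\lesssim\Delta^*|\Delta_2| .
\]
By Lemma~\ref{lem:taylor}, $|\E g(Z_1,Z_2+\Delta_2)|\lesssim\E\Delta_2^2$. Since $2\Delta^*|\Delta_2|\le\epsilon(\Delta^*)^2+\Delta_2^2/\epsilon$, it suffices to find $c_3>0$ with
\begin{equation}\label{eq:one}
 -\sign(\alpha)\,\E g(Z_1+\Delta_1,Z_2)\ge c_3\E(\Delta^*)^2-K\|t-\theta\|^2 .
\end{equation}
Put $\mu(z,\zeta)=\E[\partial_1g(\zeta,Z_2)\mid Z_1=z]$, so that $\mu(\zeta,\zeta)=\bar g_1(\zeta)$. By \eqref{eq:cancel},
\begin{equation}\label{eq:mu}
 \E g(Z_1+\Delta_1,Z_2)=\E\int_{Z_1}^{Z_1+\Delta_1}\{\mu(Z_1,\zeta)-\mu(\zeta,\zeta)\}\,d\zeta .
\end{equation}

\smallskip
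\noindent\textit{Gaussian.} Here $\partial_1g=\{(1+\alpha^2)z_2-2\alpha z_1\}/(1-\alpha^2)^2$. So \eqref{eq:mu} equals
\[
 -\frac{\alpha(1+\alpha^2)}{2(1-\alpha^2)^2}\,\E\Delta_1^2 .
\]

\smallskip
\noindent\textit{Frank.} As $c(u_1,u_2;-\alpha)=c(u_1,1-u_2;\alpha)$, we may take $\alpha>0$. Put $\Omega=\partial C/\partial u_1$. Given $U_1$, the variable $\Omega(U)$ is uniform on $(0,1)$, and it is increasing in $U_2$. Direct differentiation gives $\partial_1\log c=\alpha(2\Omega-1)$ and
\[
 \partial_1g=2\Omega-1+2\alpha\,\Omega(1-\Omega)L,\qquad L=-u_1+\frac{u_2}{1-e^{-\alpha u_2}}-\frac{1-u_2}{e^{\alpha(1-u_2)}-1}.
\]
The function $L$ increases in $u_2$, hence in $\Omega$. The function $(2\Omega-1)\Omega(1-\Omega)$ is odd about $\frac12$ and positive above $\frac12$. Therefore
\[
 \partial_z\mu(z,\zeta)\big|_{z=\zeta}=\E[\partial_1g\,\partial_1\log c\mid U_1=\zeta]\ge\alpha\,\E(2\Omega-1)^2=\alpha/3 .
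\]
As $\mu$ is smooth on $[0,1]^2$, there is $\delta>0$ such that the integral in \eqref{eq:mu} is at most $-\alpha\Delta_1^2/12$ when $|\Delta_1|\le\delta$. It is always bounded. By \eqref{eq:sand} and the uniform continuity of $G_1$, for $t$ near $\theta$ the event $|\Delta_1|>\delta$ forces $\|t-\theta\|M_1\gtrsim1$. So it has probability $O(\|t-\theta\|^2)$, and \eqref{eq:one} follows.

\smallskip
\noindent\textit{Clayton.} We use a variation diminishing argument \citep{Kar}. Given $U_1$, the variable $T=U_1^\alpha(U_2^{-\alpha}-1)$ has the density $p(1+\tau)^{-p-1}$, $\tau>0$. Put $\bar H_v(\rho)=\E H_v(\rho T)$. By \eqref{eq:H},
\[
 \mu(z,\zeta)=-\bar H_v(\rho),\qquad v=e^{\alpha\zeta},\quad\rho=e^{\alpha(\zeta-z)} .
\]
The function $H_v$ increases in $v\in[0,1]$. With $\Psi$ the digamma function, beta integrals give
\[
 \bar H_1(1)=\frac1{p+1},\qquad\bar H_0(1)=\frac{1-p}{1+p}-\frac p{p+2}\{\Psi(p+1)-\Psi(2)\}.
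\]
The last expression decreases in $p\ge1$ and equals $-1$ at $p=3$. Since $\alpha\ge\frac12$ means $p\le3$, the number $m=\bar H_v(1)$ lies in $[-1,1)$. Consequently
\[
 (1+\tau)^2\{H_v(\tau)-m\}=(1-m)(1+\tau)^2-2(1+\tau)+(p+1)\{(v+\tau)\log(v+\tau)-v\log v\}
\]
is strictly convex in $\tau$ and non-positive at $\tau=0$. As $\E\{H_v(T)-m\}=0$, the function $H_v-m$ changes sign exactly once, from negative to positive, at some $\tau_v>0$.

The density of $\rho T$ relative to that of $T$ is $\rho^p\{(1+\tau)/(\rho+\tau)\}^{p+1}$. Writing it as the integral of its derivative gives
\[
 \frac{\bar H_v(\rho)-\bar H_v(1)}{\rho-1}=(p+1)\rho^p\,\E\Big[\{H_v(T)-m\}\int_0^T\frac{(1+\tau)^p}{(\rho+\tau)^{p+2}}\,d\tau\Big].
\]
The right side is continuous in $(v,\rho)\in[0,1]\times(0,\infty)$. It is strictly positive, because the lower limit $0$ may be replaced by $\tau_v$. Hence $\mu(z,\zeta)-\mu(\zeta,\zeta)$ always has the sign of $z-\zeta$. By compactness, its absolute value is $\gtrsim|z-\zeta|$ when $|z-\zeta|\le1$. So the integral in \eqref{eq:mu} is at most $-c_3\min\{\Delta_1^2,1\}$.
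\end{proof}

\section{Some properties of the function $D_j$}

\begin{proof}[Proof of Proposition~\ref{prop:dens}]
Let $J_k=[G(kh),G(kh+h)]$, with length $\ell_k$ and midpoint $\bar u_k$. The density of $G$ satisfies $G'(\kappa(y))=f^*(y)$. Put $\Upsilon(u)=\int_0^u\{v\lambda(v)\}^2dv$. Where $0<G\le\frac12$, the derivative of $\Upsilon\circ G$ at $\kappa(y)$ is $Q(y)$.

(i) Given $\epsilon>0$, choose $\delta\le\frac14$ such that $Q\le\epsilon$ when $w(F)\le2\delta$. For small $h$, each $J_k$ lies in $[0,2\delta]$, in $[\delta,1-\delta]$ or in $[1-2\delta,1]$. For the intervals in $[\delta,1-\delta]$, H\"older's inequality gives
\[
 \sum_k\nu(J_k)\lesssim\sum_k\ell_k^3\le h\sum_k\Big(\int_{kh}^{kh+h}(G')^{3/2}\Big)^2=o(h).
\]
Now let $J_k\subset[0,2\delta]$. The interval $\Upsilon(J_k)$ has length $L_k\le\epsilon h$. Since $u\lambda(u)$ is non-decreasing,
\[
 L_k\ge\tfrac12\ell_k\{\bar u_k\lambda(\bar u_k)\}^2,\qquad\Upsilon(\bar u_k)\le\bar u_k\{\bar u_k\lambda(\bar u_k)\}^2 .
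\]
Therefore
\[
 \nu(J_k)\le2L_k(\ell_k/\bar u_k)^2\le8L_k\min\{1,\epsilon h/\Upsilon(\bar u_k)\}^2\le8\int_{\Upsilon(J_k)}\min\{1,2\epsilon h/s\}^2ds .
\]
The last step uses $s\le\Upsilon(\bar u_k)+\epsilon h$ on $\Upsilon(J_k)$. These intervals do not overlap, so the sum is at most $32\epsilon h$. The upper end is symmetric.

(ii) By symmetry let the endpoint be the lower one. The first two non-degenerate intervals $J_k$ form an interval $[0,u]$ that contains the image of the first $h$ units of the support of $\xi$. Hence $\Upsilon(u)\gtrsim h$. For small $h$ we have $u\le\frac12$, so $\lambda(u/2)\ge\lambda(u)/2$ and
\[
 \nu([0,u])\ge u^3\lambda(u)^2/4\ge\Upsilon(u)/4 .
\]
By \eqref{eq:three}, $D(h)\gtrsim h$.
\end{proof}

\end{document}
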